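# Stable Families of Unstable Chiral Kinks in Coupled Korteweg-de Vries Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coupled generalized Korteweg-de Vries equations built from a superpotential are studied near their chiral kinks. Under a matrix positivity condition, the whole family of kinks is asymptotically stable in the energy space. A solution selects one kink if its data decay with weight $|x|^\alpha$, $\alpha>1/2$. Under a further condition on the family, this threshold is sharp: for $\alpha\le 1/2$ a generic solution returns arbitrarily close to every kink. Both conditions hold for the two-field system of Bazeia and Moraes whenever its couplings have the same sign. Its two-parameter family of kinks is therefore asymptotically stable, although each member is orbitally unstable.

&nbsp;

Alegría and Maulén [1] have recently proved that a kink of the scalar equation
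$$u_t+(V'(u))_x-u_{xxx}=0\tag{1}$$
is asymptotically stable, locally in space, under small $H^1$ perturbations. Their condition is that
$$\frac{3V'^2}{2V}-2V''\tag{2}$$
have a positive lower bound between the two nondegenerate zeros of $V$ joined by the kink. Orbital stability goes back to Zhidkov [2], and asymptotic stability was known earlier for the integrable modified Korteweg-de Vries (mKdV) equation [3,4,5].

These works concern one field, where the kink is unique up to translations. Bazeia and Moraes [6] also constructed kinks of coupled generalized KdV equations, using the first-order equations of relativistic scalar fields. They called the kinks chiral because the equation fixes their velocity. Their two-field solution belongs to a noncompact family of kinks of equal energy and different shapes [7,8]. The energy therefore cannot decide what happens to a perturbed kink, and we know of no earlier result on this question. Here we answer it for a class of systems with any number of fields, which includes that example.

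Let $H$ be a smooth function on $\mathbb R^n$, and put $F=\nabla H$, $A=\nabla^2H$ and $V=\frac12|F|^2$. With unit dispersion, the systems in question are $U_t+(cU+\nabla V(U))_x-U_{xxx}=0$. In the frame moving with the chiral velocity $c$ they read
$$U_t=\big(U_{xx}-\nabla V(U)\big)_x ,\tag{3}$$
and the kinks are static solutions obeying
$$K'=F(K).\tag{4}$$
We introduce the symmetric matrix
$$B=A^2-2(F\cdot\nabla)A ,\tag{5}$$
which reduces to (2) when $n=1$, and make two assumptions.

**(H1)** $\liminf_{|U|\to\infty}|F(U)|>0$.

**(H2)** There is $b>0$ such that $B\ge b$ at every point of every solution of (4) that is bounded on $\mathbb R$.

In particular, the zeros of $F$ are nondegenerate. Fix distinct zeros $a_\pm$ joined by a solution of (4), and a smooth $\Phi$ equal to $a_\pm$ for $\pm x\ge1$. The energy space is $X=\Phi+H^1(\mathbb R;\mathbb R^n)$, and $\mathcal M$ is the set of all solutions of (4) in $X$. We write $X_\alpha$ for the space obtained by adding $\int_{x<0}|x|^{2\alpha}(|w|^2+|w_x|^2)$ to the squared $H^1$ norm of $w=U-\Phi$. Thus $X_0=X$.

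With $\|\cdot\|$ denoting the $L^2$ norm, the energy has the Bogomol'nyi form
$$E(U)=\int\Big(\tfrac12|U_x|^2+V(U)\Big)dx=H(a_+)-H(a_-)+\tfrac12\|q\|^2,\qquad q=q(U)=U_x-F(U).\tag{6}$$
The set $\mathcal O=\{U\in X:\|q(U)\|<\epsilon\}$ contains an $H^1$ neighborhood of fixed radius of the whole of $\mathcal M$. One of our results needs a third assumption.

**(H3)** $\mathcal M$ is connected, and $\int Z\,dx\ne0$ for every $K\in\mathcal M$ and every nonzero $L^2$ solution of $Z'=A(K)Z$.

**Theorem.** *Assume (H1) and (H2), and let $0<\beta<b$. For small enough $\epsilon$, the solution of (3) with data $U_0\in\mathcal O$ is global and has the following properties.*

*(I) For all $t$, $\operatorname{dist}_{H^1}(U(t),\mathcal M)\le C\|q(U_0)\|$. As $t\to\infty$,*
$$\inf_{K\in\mathcal M}\|U(t)-K\|_{H^1(x<\beta t)}\to0 ,\tag{7}$$
*and, for every $\eta>0$,*
$$\|U(t)-a_-\|_{H^1(x<-\eta\sqrt t)}+\|U(t)-a_+\|_{H^1(\eta\sqrt t<x<\beta t)}\to0 .\tag{8}$$

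*(II) If $U_0\in X_\alpha$ with $\alpha>1/2$, there is a single kink $S(U_0)\in\mathcal M$ such that*
$$\|U(t)-S(U_0)\|_{H^1(x<\beta t)}\to0 .\tag{9}$$

*(III) If (H3) holds and $0\le\alpha\le1/2$, then for all $U_0$ in a dense $G_\delta$ subset of $\mathcal O\cap X_\alpha$,*
$$\liminf_{t\to\infty}\|U(t)-K\|_{H^1(x<\beta t)}=0\qquad\text{for every }K\in\mathcal M .\tag{10}$$

In the original frame, (8) places the transition between the vacua at $ct+o(\sqrt t)$. The chiral velocity thus survives all these perturbations, even when the shape of the kink never settles.

The proof uses the nonlinear variable $q$, which for mKdV is the Miura map employed in [3,5]. Its scalar linearization, and the role of (2) in the linearized flow, are the basis of [1]. The moving weights below follow Martel and Merle [9]. For scalar solitons, those authors also showed that the asymptotic shift can fail to exist in $H^1$, and that it exists under a weighted assumption [10]. These are the closest precedents of (II) and (III). Convergence in (I) is obtained without modulation parameters, which lets us treat a noncompact $\mathcal M$ uniformly.

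We begin with the Cauchy problem, since the theories in [1,11] are stated for one field. Because $E\ge\int|F(U)||U_x|$, the energy and (H1) bound both $\|U\|_\infty$ and $\|U_x\|$. The function $w=U-\Phi$ obeys
$$w_t-w_{xxx}=\Phi'''-\nabla^2V(U)U_x .$$
The right side is bounded in $L^2$, so $\|w\|_{H^1}$ is bounded on bounded time intervals. As $\nabla^2V$ is symmetric, the classical energy method [12] gives local solutions for $w(0)\in H^\infty$. They conserve $E$ and satisfy
$$\tfrac{d}{dt}\|w\|_{H^k}\le C_k(1+\|w_x\|_\infty)(1+\|w\|_{H^k}),\qquad k\ge2 .$$

We use the estimate $\||\partial_x|^{1/4}e^{t\partial_x^3}f\|_{L^4_tL^\infty_x}\le C\|f\|$ of [13] on short time intervals, as in [14]. For any solution bounded in $X$, Duhamel's formula bounds the part of $w$ at dyadic frequency $N$ by $CN^{-5/4}$ in $L^4_tL^\infty_x$, on intervals of length $1/N$. Summing over intervals and frequencies gives, for the smooth frequency truncation $w_{\le N}$,
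$$\int_0^T\|\partial_xw_{\le N}\|_\infty\,dt\le CT^{3/4}\log N,\qquad T\le1,\quad N\ge2 .\tag{11}$$
Take $N=Y^2$, where $Y=2+\sup_{[0,T]}\|w\|_{H^k}$. The remaining part of $w_x$ is bounded in $L^\infty$, so Gronwall's inequality gives $Y\le C_k(2+\|w(0)\|_{H^k})Y^{C_kT^{3/4}}$. This bounds $Y$ for a time depending only on $k$ and the $H^1$ bound. Smooth solutions are therefore global.

The difference $d$ of two solutions bounded in $X$ satisfies $\frac d{dt}\|d\|^2=2\int d_x\cdot Wd$, where the symmetric matrix $W$ is the mean of $\nabla^2V$ on the segment joining them. Truncating both solutions at frequency $N$ changes $W$ by $O(N^{-1/2})$ in $L^\infty$. Integrating the truncated term by parts and using (11), we get
$$\sup_{[0,T]}\|d\|^2\le CN^{CT^{3/4}}\big(\|d(0)\|^2+N^{-1/2}\big).$$
For small $T$, and then by iteration, this gives uniqueness and $L^2$ continuity in the data. Approximation gives a solution for every $U_0\in X$, with $E(U(t))\le E(U_0)$. Solving backwards shows that equality holds. Conservation of $E$ then turns weak $H^1$ continuity into strong continuity. Thus (3) defines a continuous global flow on $X$ that preserves $\mathcal O$, and the integral identities and inequalities below extend from smooth solutions by approximation.

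We now collect some facts about a single configuration $U\in\mathcal O$. Put $\theta=(b-\beta)/6$. For small $\epsilon$,
$$B(U(x))\ge b-\theta\qquad\text{for all }x.\tag{12}$$
Otherwise, translates of a sequence with $\|q\|\to0$ would converge locally uniformly to a bounded solution of (4) that violates (H2).

The derivative of the smooth map $q:X\to L^2$ is $D=\partial_x-A(U)$. Since $A_x=(F\cdot\nabla)A+(q\cdot\nabla)A$, integration by parts and (12) give
$$\|D^*z\|^2=\int\Big(|z_x|^2+\tfrac12z\cdot(A^2+B)z-z\cdot[(q\cdot\nabla)A]z\Big)\ge c_0\|z\|_{H^1}^2,\qquad c_0>0,$$
because the last term is $O(\epsilon\|z\|_{H^1}^2)$. Hence $R_U=D^*(DD^*)^{-1}$ is a right inverse of $D$, uniformly bounded on $L^2$. The identity $(R_Uf)_x=AR_Uf+f$ makes it uniformly bounded from $L^2$ to $H^1$. It is also locally Lipschitz in $U$.

Along the Newton flow $\partial_sU=-R_Uq(U)$ we have $q(s)=e^{-s}q(0)$. This flow stays in $\mathcal O$ and has length at most $C\|q(0)\|$. It converges to a kink, so
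$$\operatorname{dist}_{H^1}(U,\mathcal M)\le C\|q(U)\|.\tag{13}$$
Together with (6), this proves the first assertion of (I).

By the implicit function theorem, $\mathcal M$ is a smooth manifold of dimension at most $n$, with tangent space $T_K=\{Z\in H^1:Z'=A(K)Z\}$. Conjugation by $\cosh\gamma x$ changes $D$ by $O(\gamma)$, so for small $\gamma>0$ it preserves surjectivity and the dimension of the kernel. The charts of $\mathcal M$ can therefore be constructed in $K+\operatorname{sech}(\gamma x)H^1$. In particular, tangent vectors decay exponentially and vary smoothly in this weighted norm.

To control the tails of $U$ we use the identity
$$\int_y^\infty\big(|U_x|^2+|F(U)|^2\big)=\int_y^\infty|q|^2+2\big[H(a_+)-H(U(y))\big].$$
The last term is $O(|U(y)-a_+|^2)$, and the left side dominates $2\int_y^\infty|F||U_x|$. If $\epsilon$ and $|U(y)-a_+|$ are small, $U$ cannot leave a fixed ball in which $|F(U)|$ is comparable to $|U-a_+|$. The left tail is treated in the same way. Hence there is $r>0$ such that
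$$\|U-a_\pm\|_{H^1(\pm(x-y)>0)}\le C\big(|U(y)-a_\pm|+\|q\|_{L^2(\pm(x-y)>0)}\big)\quad\text{if }|U(y)-a_\pm|\le r .\tag{14}$$
Using $U_x=F(U)+q$ on a large interval and (14) outside it, we deduce that
$$\|q(U_j)\|\to0\ \text{ and }\ U_j\to K\in\mathcal M\text{ locally uniformly}\quad\Longrightarrow\quad U_j\to K\text{ in }X .\tag{15}$$
The elements of $\mathcal O$ are uniformly bounded and equicontinuous, so for them convergence in distributions implies local uniform convergence.

Let us turn to the evolution. Equation (3) and its consequence for $q$ are
$$U_t=P_x,\qquad P=q_x+Aq,\qquad q_t=(\partial_x-A)\,\partial_x\,(\partial_x+A)\,q .\tag{16}$$
Expanding gives $q_t=q_{xxx}-(A^2-2A_x)q_x+(A_{xx}-AA_x)q$. Although $A$ and $A_x$ need not commute, their commutator is antisymmetric and drops out of $q\cdot q_t$. We obtain the exact law
$$\partial_t|q|^2+\partial_x\Big(3|q_x|^2+q\cdot B(U)q-2q\cdot[(q\cdot\nabla)A]q-\partial_x^2|q|^2\Big)=0 .\tag{17}$$

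Let $\psi(x)=(1+e^{\sqrt\theta x})^{-1}$ and $\omega=-\psi'>0$, so that $|\omega'|\le\sqrt\theta\,\omega$ and $|\omega''|\le\theta\omega$. We multiply (17) by $\psi(x-y(t))$, where $y$ is any $C^1$ path with $\dot y\le\beta+2\theta$. By (12),
$$\frac d{dt}\int\psi|q|^2\le-\int\omega\big(3|q_x|^2+2\theta|q|^2\big)+C\int\omega|q|^3 .$$
The cubic term can be absorbed, since
$$\int\omega|q|^3\le\|q\|\,\|\sqrt\omega q\|\,\|\sqrt\omega q\|_\infty\le C\epsilon\int\omega(|q|^2+|q_x|^2).$$
For $t\ge T$ it follows that
$$\int\psi(x-y(t))|q(t)|^2+\theta\int_T^t\!\!\int\omega(x-y)|q|^2\le\int\psi(x-y(T))|q(T)|^2 .\tag{18}$$

Define
$$Q(t,y)=\|q(t)\|_{L^2(y-1,y+1)},\qquad m(T)^2=\int\psi(x+\theta T)\,|q(U_0)|^2dx ,$$
and note that $m(T)\to0$ as $T\to\infty$. We apply (18) first on $[0,T]$, with the path $-\theta T+(\beta+2\theta)t$. We then apply it on $[T,\infty)$, with any path such that $y(T)\le(\beta+\theta)T$ and $\dot y\le\beta$. Since $\psi(x-y)$ increases with $y$, the result is
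$$\|q(T)\|^2_{L^2(x<(\beta+\theta)T)}+\int_T^\infty Q(t,y(t))^2dt\le Cm(T)^2 .\tag{19}$$

A kink may consist of several distant walls, so we track its two edges. Choose a smooth $\rho\ge0$ supported in $[-1,1]$ with integral one, and put $\chi(x)=\int_{-\infty}^x\rho$. Now writing $w=U-a_+$, let
$$J(t,y)=\int\chi(x-y)|w|^2dx .$$
From (16) and $U_x\cdot P=\partial_x(\frac12|q|^2+F\cdot q)$ we find
$$J_t=\int\Big(2\rho'(x-y)\,w\cdot q+\rho(x-y)\big(3|q|^2+4F\cdot q-2w\cdot Aq\big)\Big)dx ,$$
so $|J_t|\le CQ(t,y)$. As a function of $y$, $J$ decreases from $\infty$ to $0$.

If $|J_y|\le s^2$, then $|w|\le s$ somewhere in $[y-1,y+1]$. Gronwall's inequality for $w_x=F(a_++w)+q$ gives $|w(y-1)|\le C(s+\epsilon)$. For small $s$ and $\epsilon$, (14) then gives $J<1$. Hence $|J_y|$ is bounded below on the level $J=1$, and this level is a $C^1$ curve $y_+(t)$. Using $1-\chi$ and $a_-$ defines $y_-(t)$ in the same way. For small $\epsilon$ we have
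$$\int_{\pm(x-y_\pm)>1}|U-a_\pm|^2dx\le1,\qquad|\dot y_\pm|\le CQ(t,y_\pm)\le\beta/2 .\tag{20}$$
These paths are admissible in (19) once $T\ge2|y_\pm(0)|/\beta$. Therefore $\dot y_\pm\in L^2(0,\infty)$, and $y_\pm(t)=o(\sqrt t)$.

We can now finish the proof of (I). For large $t$, (20) provides $x_t\in[\beta t,(\beta+\theta)t]$ with $|U(t,x_t)-a_+|^2\le1/(\theta t)$. Let $\hat U(t)$ equal $U(t)$ for $x\le x_t$, and $a_++(U(t,x_t)-a_+)e^{x_t-x}$ for $x\ge x_t$. By (19),
$$\|q(\hat U(t))\|\le C\big(m(t)+t^{-1/2}\big)\to0 ,$$
and (13) gives (7). By (20), each of the intervals $\eta\sqrt t/2<\pm x<\eta\sqrt t$ contains a point where $|U-a_\pm|^2\le2/(\eta\sqrt t)$. Applying (14) to $\hat U(t)$ at these points gives (8).

To prove (II), take a test function $\phi\in C_c^\infty(\mathbb R;\mathbb R^n)$. By (16), $\frac d{dt}\langle U,\phi\rangle=\langle q,\phi''-A\phi'\rangle$. We use (19) and the Cauchy-Schwarz inequality on dyadic time intervals to obtain
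$$|y_\pm(t)-y_\pm(T)|+|\langle U(t)-U(T),\phi\rangle|\le C_\phi\sum_{j\ge0,\ 2^jT\le t}(2^jT)^{1/2}m(2^jT).\tag{21}$$
This holds for $t\ge T\ge T_0$, where $T_0\ge1$ depends only on the support of $\phi$ and a bound for $|y_\pm(0)|$.

If $U_0\in X_\alpha$, then $m(T)\le CT^{-\alpha}$. For $\alpha>1/2$ the sum is therefore $O(T^{1/2-\alpha})$. Thus $y_\pm$ remain bounded and $U(t)$ converges locally uniformly. The limit solves (4) by (19), and belongs to $X$ by (20) and Fatou's lemma. Applying (15) to $\hat U(t)$ proves (9).

We come to (III). Its mechanism is that a long, low wave has little energy but can carry a finite amount of $\int U\,dx$, and it deforms the kink as it passes through. For $Y,Z\in T_K$, define
$$MZ=\int Z\,dx,\qquad\Omega_K(Y,Z)=\int Z(x)\cdot\int_{-\infty}^xY(x')\,dx'\,dx .$$
Since $\Omega_K(Z,Z)=\frac12|MZ|^2$, (H3) makes $\Omega_K$ nondegenerate. For $p\in C_c^\infty((0,\infty);\mathbb R^n)$, the relation
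$$\Omega_k(\dot k,Z)=p(\tau)\cdot MZ\qquad\text{for all }Z\in T_k\tag{22}$$
is therefore a smooth ordinary differential equation for a path $k(\tau)$ in $\mathcal M$.

Choose orthonormal coordinates in which $\nabla^2V(a_-)=A(a_-)^2=\operatorname{diag}(\nu_1,\dots,\nu_n)$, with $\nu_i>0$. Let $\mathcal O_c$ be the set of elements of $\mathcal O$ that equal $a_-$ on a left half-line. For $U_0\in\mathcal O_c$, put
$$U_0^\delta(x)=U_0(x)+\delta g(\delta x),\qquad g_i(y)=\nu_i^{-1}p_i(-y/\nu_i).\tag{23}$$
The added wave is $O(\delta^{1/2})$ in $H^1$, so $U_0^\delta\in\mathcal O_c$ for small $\delta>0$. We claim that *the solution of (22) with $k(0)=S(U_0)$ is global, and*
$$S(U_0^\delta)\to k(\infty)\quad\text{in }X\text{ as }\delta\to0 .\tag{24}$$

We first construct a limiting path. Let $g$ be supported in $[-L,0]$. The function $q(U_0)$ vanishes on a left half-line, while $q(U_0^\delta)-q(U_0)$ is supported in $[-L/\delta,0]$ and has norm $O(\delta^{1/2})$. Hence, for some $\kappa>0$,
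$$m_\delta(T)\le C(\delta^{1/2}+e^{-\kappa T})\ \ \text{for all }T,\qquad m_\delta(T)\le Ce^{-\kappa T}\ \ \text{for }T\ge\frac{2L}{\theta\delta}.\tag{25}$$
For $t\le\tau/\delta$, the right side of (21) is thus at most
$$C_\phi\big(\sqrt\tau+e^{-\kappa T/2}\big).\tag{26}$$
In particular, $y_\pm^\delta(\tau/\delta)$ is bounded uniformly in $\delta$ when $\tau$ is bounded.

Set $k^\delta(\tau,x)=U^\delta(\tau/\delta,x)$ and $z^\delta(\tau,x)=\delta^{-1}q^\delta(\tau/\delta,x)$. By (16), and by (19) with $T=\delta^{-1/2}$,
$$\partial_\tau k^\delta=\partial_x\big(\partial_x+A(k^\delta)\big)z^\delta,\qquad\sup_{y\le\beta\delta^{-1/2}}\int_{\sqrt\delta}^\infty\!\int_{y-1}^{y+1}|z^\delta|^2dx\,d\tau\le C .\tag{27}$$
The functions $\langle k^\delta,\phi\rangle$ are bounded in $H^1_{\rm loc}(0,\infty)$, and $k^\delta$ is uniformly Hölder continuous in $x$. Along a subsequence, therefore, $k^\delta\to k$ locally uniformly and $z^\delta\rightharpoonup z$ in $L^2_{\rm loc}$ on $(0,\infty)\times\mathbb R$.

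By (19) and (20), each $k(\tau)$ lies in $\mathcal M$, and by (15) the path is continuous in $X$. In (21) and (26), let $\delta\to0$ at fixed $T$, using continuity of the flow, and then let $T\to\infty$. This gives $|\langle k(\tau)-S(U_0),\phi\rangle|\le C_\phi\sqrt\tau$, so $k(0+)=S(U_0)$.

Finitely many functionals $\langle\cdot,\phi\rangle$ form local coordinates on $\mathcal M$, so $k$ is an $H^1_{\rm loc}$ path in $\mathcal M$. Passing to the limit in (27) and integrating in $x$, we get
$$\big(\partial_x+A(k)\big)z=-p^*(\tau)+\int_{-\infty}^x\dot k\,dx'\tag{28}$$
for some $p^*\in L^2_{\rm loc}$. The bound in (27) implies $\int(1+x^2)^{-1}|z|^2dx<\infty$ for almost every $\tau$. We may thus pair (28) with any exponentially decaying $Z\in T_{k(\tau)}$. The left side contributes $\int(Z\cdot z)_x=0$. Hence $k$ solves (22) with $p^*$ in place of $p$.

It remains to identify $p^*$. Write $w=U^\delta-a_-$, so that $P_i+\nu_iw_i=\partial_x^2w_i+O(|w|^2)$. Take $\varphi\in C_c^\infty(0,\tau_1)$ and a large $R$, and put
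$$\zeta(t,x)=\varphi\big(\delta(t-x/\nu_i)\big),\qquad\chi_R(x)=1-\chi(x+R).$$
Testing $\partial_tw_i=\partial_xP_i$ against $\chi_R\zeta$ on $t>0$ gives
$$-\int\chi_R\,\zeta(0,x)\,w_i(0,x)\,dx=\iint\rho(x+R)\,\zeta P_i-\iint\chi_R\,\zeta_x\,(P_i+\nu_iw_i).\tag{29}$$
For small $\delta$, the left side equals $-\int\varphi p_i$ by (23). As $\delta\to0$ and then $R\to\infty$, the first term on the right tends to $-\int\varphi p_i^*$ by (28).

In the last term, $\|\zeta_x\|_\infty$ and $\|(\chi_R\zeta_x)_{xx}\|$ are $O(\delta)$ uniformly in $R$, and only times $t\le\tau_1/\delta$ contribute. Its modulus is therefore at most
$$C\int_0^{\tau_1}(e+e^2)\,d\tau,\qquad e(\tau)=\|k^\delta(\tau)-a_-\|_{L^2(x<1-R)} .$$
For large $R$, (20) gives $e\le1$. For each $\tau>0$ and large $R$, (14) and (19) give $\limsup_{\delta\to0}e(\tau)\le C|k(\tau,1-R)-a_-|$, which tends to zero as $R\to\infty$. By Fatou's lemma and dominated convergence, the last term of (29) disappears in the double limit.

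Thus $p^*=p$. Uniqueness for (22) identifies $k$ and removes the need for a subsequence. Finally, take $\tau_2\ge2L/\theta$ beyond the support of $p$. By (25) and (21) with $T=\tau_2/\delta$, we have $\langle S(U_0^\delta)-k^\delta(\tau_2),\phi\rangle\to0$. Now (15) proves (24).

We next use these waves to steer the kink. We claim that *for every $U_0\in\mathcal O_c$ and every nonempty open $\mathcal N\subset\mathcal M$, there are data $U_1\in\mathcal O_c$, arbitrarily close to $U_0$ in $X_{1/2}$, with $S(U_1)\in\mathcal N$.* One wave is not small in $X_{1/2}$, so we use many weak waves at different scales.

Choose a smooth path $\Gamma:[0,1]\to\mathcal M$ from $S(U_0)$ to a point of $\mathcal N$. Since $M$ is injective, there is a smooth $\pi:[0,1]\to\mathbb R^n$ with $\Omega_\Gamma(\Gamma',Z)=\pi\cdot MZ$ on $T_\Gamma$. Fix a smooth $\ell(\tau)\in[0,1]$ equal to $0$ for $\tau\le1$ and to $1$ for $\tau\ge2$. For $j=1,\dots,N$, set
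$$s_j(\tau)=\frac{j-1+\ell(\tau)}N,\qquad p^{(j)}=\dot s_j\,\pi(s_j).$$
The flow of (22) with $p=p^{(j)}$ takes $\Gamma((j-1)/N)$ to $\Gamma(j/N)$. Working backwards from $\mathcal N_N=\mathcal N$, choose open neighborhoods $\mathcal N_j$ of $\Gamma(j/N)$ such that this flow maps $\mathcal N_{j-1}$ into $\mathcal N_j$.

Add the corresponding waves (23) one after another. By (24), each $\delta_j$ can be chosen so small that the new datum lies in $\mathcal O_c$ and its final kink lies in $\mathcal N_j$. We can also make the supports of the waves disjoint. The squared $X_{1/2}$ norm of the $j$th wave is
$$\int|y|\,|g^{(j)}(y)|^2dy+O(\delta_j)\le CN^{-2}$$
for small $\delta_j$, with $C$ independent of $N$. The total perturbation has squared norm at most $C/N$, which proves the claim.

To conclude, let $\{K_i\}$ be a countable dense subset of $\mathcal M$, and let $\alpha\le1/2$. For positive integers $i,l$, consider the set of $U_0\in\mathcal O\cap X_\alpha$ for which $\|U(t)-K_i\|_{H^1(x<\beta t)}<1/l$ at some time $t>l$. It is open by continuity of the flow. It is dense by the last claim and (II), because $\mathcal O_c$ is dense. By Baire's theorem the intersection of these sets is a dense $G_\delta$, and its elements satisfy (10). This completes the proof of the theorem.

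As first illustrations, take the three scalar models of [6]. After rescaling, the $\phi^4$, $\phi^6$ and sine-Gordon cases have
$$F=1-u^2,\quad u(1-u^2),\quad\sin u,\qquad\text{with}\qquad B=4,\quad1+6u^2-3u^4,\quad1+\sin^2u ,$$
and $B$ is positive on the range of each kink. For one field, $F$ can be modified outside a neighborhood of that range so that it has no further zeros and (H1) holds. By (13), nearby solutions do not see the change. Assumption (H3) is automatic, since $\int K'=a_+-a_-$. The theorem thus applies to these models and to every smooth potential satisfying the condition of [1]. For them it extends the local convergence of [1] to the region $x<\beta t$, and shows that $\alpha=1/2$ is the exact threshold for convergence of the kink's position.

Our main example is the coupled system of [6], which has $U=(u,v)$ and
$$H=\lambda\big(u-\tfrac13u^3\big)-\mu uv^2 .$$
Suppose that $\sigma=\lambda/\mu>0$. Since $V$ is unchanged by $H\to-H$, we may rescale $x$ and $t$ so that $2\mu=1$. Then (4) becomes
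$$u'=\tfrac12(\sigma-\sigma u^2-v^2),\qquad v'=-uv,\qquad\text{with}\quad A=-\begin{pmatrix}\sigma u&v\\ v&u\end{pmatrix}.\tag{30}$$
Assumption (H1) is evident. The vacua are $a_\pm=(\pm1,0)$ and $(0,\pm\sqrt\sigma)$.

Every bounded solution of (30) lies in the ellipse $\sigma u^2+v^2\le\sigma$. Indeed, suppose that $u'(x_0)<0$. By the symmetry $(u,v)(x)\to(-u,v)(-x)$ we may assume $u(x_0)\le0$. The identity
$$u''=u\,(v^2-\sigma u')\tag{31}$$
then keeps $u'\le u'(x_0)$ for $x>x_0$, so the solution is unbounded.

Substituting (30) in (5) gives, for $\xi\in\mathbb R^2$,
$$\xi\cdot B\xi=\sigma^2\xi_1^2+\sigma\xi_2^2+(1-\sigma)(v\xi_1-u\xi_2)^2 .\tag{32}$$
For $\sigma\le1$ this is at least $\sigma^2|\xi|^2$. For $\sigma>1$ we use the Cauchy-Schwarz inequality in the ellipse:
$$(v\xi_1-u\xi_2)^2\le\Big(\frac{v^2}{\sigma^2}+\frac{u^2}\sigma\Big)(\sigma^2\xi_1^2+\sigma\xi_2^2)\le\sigma\xi_1^2+\xi_2^2 .$$
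It shows that (32) is at least $\sigma\xi_1^2+\xi_2^2$. Hence (H2) holds for every $\sigma>0$, with
$$b=\min(1,\sigma^2).$$
This is exactly the smallest group velocity of linear waves on the vacua $a_\pm$.

To describe $\mathcal M$, let $K_s$ solve (30) with $K_s(0)=(0,s)$, where $s^2<\sigma$. For $x>0$, (31) gives $u''\ge-\sigma uu'$ as long as $u\ge0$, so $u'$ stays positive. This gradient trajectory remains in the ellipse and must converge to $(1,0)$. By symmetry, $u$ is odd and $v$ is even, so $K_s\in\mathcal M$. Conversely, every kink from $a_-$ to $a_+$ crosses $u=0$ at such a point. We recover the family of [7,8],
$$\mathcal M=\{K_s(\cdot-y):\ y\in\mathbb R,\ s^2<\sigma\},$$
which is connected by (15). For $\sigma>2$, the explicit solution $(\tanh x,\sqrt{\sigma-2}\,\operatorname{sech}x)$ of [6] is the member with $s=\sqrt{\sigma-2}$.

The tangent space is spanned by $K_s'$ and $\partial_sK_s=(Z_1,Z_2)$, where $Z_1$ is odd and $Z_2$ is even. By the symmetry $v\to-v$ we may take $s\ge0$, so that $v\ge0$. The pair $(-Z_1,Z_2)$ starts at $(0,1)$ and obeys
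$$(-Z_1)'=-\sigma u\,(-Z_1)+vZ_2,\qquad Z_2'=v\,(-Z_1)-uZ_2 .$$
The off-diagonal coefficients are nonnegative, so $Z_2>0$ for $x\ge0$. The vectors $\int K_s'=(2,0)$ and $\int\partial_sK_s=(0,\int Z_2)$ are therefore independent, which verifies (H3).

All three parts of the theorem thus hold for the system of [6] whenever $\lambda\mu>0$. In particular, *the family $\mathcal M$ is asymptotically stable, but every one of its kinks, including the explicit one, is orbitally unstable in $H^1$.* To see the instability, fix $s'\ne s$. The point $(0,s')$ lies at positive distance from the range of $K_s$. Yet by (10), data arbitrarily close to $K_s$ give solutions with $U(t_j,0)\to(0,s')$ along a sequence of times.

As $s\to\pm\sqrt\sigma$, the kink $K_s$ separates into two walls with a long plateau near $(0,\pm\sqrt\sigma)$. A generic perturbed kink therefore splits into arbitrarily distant walls and reassembles, infinitely many times. For $\sigma=1$, the fields $u\pm v$ decouple and this is the relative drift of two mKdV kinks. The proof for general $\sigma$ uses neither decoupling nor integrability.

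In summary, the exact transport law (17) shows that the excess over the Bogomol'nyi bound leaves the kinks at positive speed. This gives asymptotic stability of the whole family and persistence of its chiral velocity. Long waves move a kink within the family according to (22), and the weight $|x|^{1/2}$ separates convergence from generic recurrence. The results require small excess energy and (H2). They do not cover the couplings $\lambda\mu<0$, and they do not describe the outgoing waves in $x>\beta t$.
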